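# Downscaling from Coarse Output Alone: Block Averages Determine a Transformed Gaussian Field Unless It Is Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-resolution nature runs, like many downscaled products, are simulated from a spatial model fitted only to averages over coarse grid cells. Their subgrid variability is usually fixed by a parametric assumption, because the averages are thought not to determine it. We study stationary transformed Gaussian fields $Y=\varphi(G)$ in two or more dimensions, a class that includes lognormal, truncated and binary fields. The monotone transformation $\varphi$ and the latent correlation function are both unknown. The correlation is nonnegative, obeys a spectral lower bound, and has an exponential or power-law tail, but it has no parametric form. We prove that the distribution of the averages on one fixed grid, however coarse, determines the entire point-level distribution if and only if $\varphi$ is not affine. With an exponential tail, moments up to order six determine the point variogram at every lag. The result also holds with measurement errors of unknown distribution and with aggregated Poisson counts. We then give a conditional simulation procedure that uses a single coarse field, matches it exactly, and asymptotically has the true conditional distribution.

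## 1 Introduction

Observing system simulation experiments test a proposed instrument against a simulated atmosphere, called a nature run. The instrument usually has finer resolution than the numerical model, and fine-scale observations do not yet exist. Ma et al. (2019) therefore fit a Gaussian spatial model to the coarse output alone, and draw fine fields from it conditionally on every cell average. Similar needs arise in rainfall disaggregation, subpixel land-cover mapping, and disease mapping from regional counts. These are change-of-support problems (Gotway and Young, 2002), and they raise a common question: can variability inside a cell be learned from cell averages?

In geostatistics, the point variogram is usually obtained by choosing a parametric family and matching its averaged version to the data (Journel and Huijbregts, 1978; Goovaerts, 2008). It is then used in area-to-point kriging or simulation (Kyriakidis, 2004). The inverse problem is regarded as ill-posed. Ma et al. (2019) impose their model partly for that reason, and Truong et al. (2014) supply the missing information through expert priors.

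For non-Gaussian variables, the standard model is a monotone transformation of a Gaussian field (Chilès and Delfiner, 2012, Chapter 6). Such models are fitted to aggregated rainfall (Allcroft and Glasbey, 2003) and to aggregated counts (Li et al., 2012; Ripstein et al., 2026), again with parametric covariances. To our knowledge it has not been known, even for lognormal fields, whether the aggregated data determine the covariance without that restriction. The closest positive results that we can cite are finite-dimensional. Non-Gaussian innovations identify certain aggregated or subsampled vector autoregressions (Gong et al., 2017; Tank et al., 2019), and higher moments identify a discrete signal from shifted, downsampled copies (Bendory et al., 2022).

The spatial problem has three difficulties. (1) Lags shorter than a cell affect only finitely many coarse covariances, whereas the unknown is a function. (2) Averaging does not commute with the transformation, so the data cannot be transformed back to normality. (3) The transformation is itself unknown, and its effect on the averages is confounded with that of the correlation.

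We show that, under the conditions of Section 2.1, the Gaussian field is the only exception to identifiability. For every non-affine transformation, the coarse distribution determines both the transformation and the correlation at all lags. For a Gaussian field, the same conditions do not even bound the point variance.

Our approach uses distant cells as probes of a fixed region, and it borrows several ideas. The moment expansion is a version of the Kibble–Slepian formula (Slepian, 1972). Extracting a local response from distant correlations is modeled on the reduction formula of Lehmann et al. (1955). The use of higher derivatives of a nonlinear response comes from inverse problems (Kurylev et al., 2018), and it has an analogue in nonlinear structured-illumination microscopy (Gustafsson, 2005). Localization by Runge approximation and singular solutions follows Isakov (1988) and Alessandrini (1990). In those inverse problems the experimenter controls the sources. Here the field's own fluctuations must supply them.

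Section 2 gives the model, the main result and the downscaling procedure. Section 3 gives examples, and Section 4 discusses limitations. Proofs are in the Appendix.

## 2 Methodology

Section 2.1 defines the model, and Section 2.2 states when it is identified. Sections 2.3 and 2.4 turn identification into estimation and conditional simulation.

### 2.1 The Spatial Statistical Model

Let $d\ge2$. Let $\Delta$ be a compact convex polytope whose translates $\Delta_n=\Delta+n$, for $n$ in a lattice $\Lambda$, tile $\mathbb R^d$. Rectangular and hexagonal grids are examples. Let $G$ be a stationary Gaussian field with mean zero, variance one and correlation function $\rho$. The process of interest and its cell averages are

$$Y(x)=\varphi(G(x)),\qquad Z_n=\frac1{|\Delta|}\int_{\Delta_n}Y(x)\,dx,\quad n\in\Lambda,$$

with the integral taken in mean square. We identify transformations that agree almost everywhere. Let $\mathcal M$ be the set of models $\theta=(\varphi,\rho)$ satisfying the following conditions.

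**(C1)** The function $\varphi$ is nondecreasing and nonconstant, and $Y(0)$ has finite moments of all orders.

**(C2)** The function $\rho$ is continuous and nonnegative. It has a spectral density bounded below by $c(1+|\omega|^2)^{-m}$, for some $c>0$ and integer $m\ge1$.

**(C3)** For some norm $N(x)=(x^TQx)^{1/2}$, one of the following holds as $|x|\to\infty$.

- **(E)** Outside a bounded set $\rho$ is positive and $C^m$, and $\partial^\alpha\rho/\rho-(-\nabla N)^\alpha\to0$ for $1\le|\alpha|\le m$.
- **(P)** Outside a bounded set $\rho$ is smooth, and $\partial^\alpha(\rho-N^{-s})=o(|x|^{-s-|\alpha|})$ for all $\alpha$. Here $s>0$ and $d-s\notin\{2,4,\dots\}$; the last restriction is vacuous in the plane.

None of $c,m,Q,s$ is assumed known, nor is the type of tail. Every Matérn correlation, with any geometric anisotropy, satisfies (C2) and (E). Condition (P) describes Cauchy-type tails, including long-range dependence.

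If $\rho_1$ satisfies (C2) and (C3), then so does

$$\rho=w\rho_1+(1-w)\rho_0,\qquad 0<w\le1,\tag{2.1}$$

for *any* continuous, nonnegative, compactly supported correlation $\rho_0$. The subgrid structure therefore need not be smooth, isotropic or monotone, and it need not resemble the structure at long lags.

Let $\varphi_k=E\{\varphi(G(0))H_k(G(0))\}$, where $H_k$ is the monic Hermite polynomial of degree $k$. By (C1), $\varphi_1>0$. Put

$$q=\varphi_1^2\rho,\qquad a_k=\varphi_k/\varphi_1^k,\qquad b(t)=\sum_{k\ge1}a_k^2\,t^k/k!.$$

Then $a_1=1$, and Mehler's formula gives $\operatorname{cov}\{Y(0),Y(h)\}=b(q(h))$.

### 2.2 Identification from Coarse-Resolution Data

The following is our main result. It is proved in Appendix B.

**Proposition 1.** *Let $\theta=(\varphi,\rho)\in\mathcal M$.*

1. *Suppose that $\varphi$ is not affine. If $\tilde\theta\in\mathcal M$ gives $Z=(Z_n)$ the same joint moments as $\theta$, then $\tilde\varphi=\varphi$ and $\tilde\rho=\rho$.*
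2. *If in addition $\rho$ satisfies* (E), *equality of the moments of order at most six implies that $\tilde\rho=\rho$ and that $Y$ and $\tilde Y$ have the same covariance function.*
3. *Both statements remain true if each $Z_n$ is observed with an additive error of unknown distribution, provided that the errors are independent of each other and of $G$, with mean zero and finite moments. For nonnegative transformations, they also remain true if one observes only conditionally independent Poisson counts with means $|\Delta|Z_n$.*
4. *Suppose that $\varphi$ is affine. Then there are Gaussian models in $\mathcal M$ with the same distribution of $Z$ and arbitrarily large point variance. Their covariance functions can be chosen to equal that of $Y$ outside any given neighborhood of the origin.*

The mechanism is simplest under (E) with $N(x)=|x|$. Let $U$ be a finite union of cells, so that $F=(\int_UY)^2$ is observed. A distant cell in direction $v$ acts on the latent field in $U$ like a weak trend $e^{v\cdot y}$. The joint cumulant of $F$ with four distant cells therefore reveals the fourth derivative of $E(F)$ with respect to such trends.

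Linear combinations of these trends can be concentrated near any point of the outer boundary of $U$. Concentrating two of them at $p$ and two at $p'$ isolates $b''(q(p-p'))$. The boundary is a continuum, so every lag can be reached in this way. For a Gaussian field $b''\equiv0$ and nothing is learned. For every other monotone transformation, $b''$ is strictly increasing on $[0,q(0))$.

### 2.3 Parameter Estimation

Suppose that $Z$ is observed once, on a box $\Lambda_L$ of $L^d$ cells. Say that models converge when $\varphi$ converges in Gaussian $L^2$ and $\rho$ converges locally uniformly. Let $\mathcal M_0$ be a union of compact sets $\mathcal M_1\subset\mathcal M_2\subset\cdots$ of non-affine models in $\mathcal M$.

One such class consists of all non-affine monotone $\varphi$ of at most exponential growth, together with all correlations (2.1) in which $\rho_1$ is Matérn and $\rho_0$ is Hölder continuous. This follows from the theorems of Helly and Arzelà–Ascoli.

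Fix continuous functions $g_1,g_2,\dots$, each bounded by one and depending on finitely many cells, whose expectations determine the distribution $P_\theta$ of $Z$. Put

$$\|P-P'\|_*=\sum_i2^{-i}|Pg_i-P'g_i|.$$

Let $P_Lg_i$ be the average of $g_i$ over the shifts of the data by $n\in\Lambda_L$, with unobserved cells set to zero. Given a tolerance $\tau_L$, find the least $j$ such that

$$\min_{\theta\in\mathcal M_j}\|P_L-P_\theta\|_*\le\tau_L,$$

and let $\hat\theta$ be a measurable choice of minimizer. If there is no such $j$, use a fixed model.

### 2.4 Statistical Downscaling via Conditional Simulation

Divide every cell in the same way into finitely many basic areal units (BAUs). For a set $S$ of cells, let $\mathbf Y_S$ be the vector of BAU averages of $Y$. Let $\mathbf A$ be the aggregation matrix, so that $\mathbf A\mathbf Y_S=Z_S$. The rejection step below is noisy approximate Bayesian computation (Fearnhead and Prangle, 2012).

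> **Algorithm 1.** Generate a downscaled field $\hat{\mathbf Y}$.
>
> 1. Compute $\hat\theta$. Divide $\Lambda_L$ into boxes $S$ of $\ell^d$ cells, and fill any leftover cells with their averages. Carry out Steps 2–4 in each box.
> 2. Set $Z^+=Z_S+\varepsilon/\ell$, where $\varepsilon$ is an independent standard normal vector.
> 3. Simulate $\mathbf Y^*$ on $S$ under $\hat\theta$, and accept it with probability $\exp(-\ell^2|Z^+-\mathbf A\mathbf Y^*|^2/2)$. Repeat until acceptance.
> 4. In each cell $n$, add $Z_n-(\mathbf A\mathbf Y^*)_n$ to every BAU value.

**Proposition 2.** *There are sequences $\tau_L\to0$ and $\ell_L\to\infty$, chosen without knowledge of $\theta$, such that the following hold for every $\theta\in\mathcal M_0$.*

1. *The output satisfies $\mathbf A\hat{\mathbf Y}=Z_{\Lambda_L}$ exactly.*
2. *The estimator $\hat\theta$ converges to $\theta$ in probability as $L\to\infty$.*
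3. *For every finite set $J$ of cells and every bounded Lipschitz function $f$,*
$$L^{-d}\sum_{n:\,n+J\subset\Lambda_L}E\Big|E\{f(\hat{\mathbf Y}_{n+J})\mid Z\}-E\{f(\mathbf Y_{n+J})\mid Z\}\Big|\to0.$$

*In contrast, for every Gaussian model in $\mathcal M$ there is another such that, for sufficiently small BAUs, no procedure has property 3 under both.*

## 3 Examples

**Lognormal fields.** If $Y=\exp(\sigma G-\sigma^2/2)$, then $a_k=1$ and $b''(q(h))=\exp\{\sigma^2\rho(h)\}$. This is the pair correlation function of the associated log-Gaussian Cox process. By Proposition 1, quadrat counts of one fixed size determine it at all distances, including those far below the quadrat size.

**Binary fields.** If $Y=I(G>0)$, the data are area fractions, and $b''(q)=2\pi\rho(1-\rho^2)^{-3/2}$. The fractions determine the finite-dimensional distributions of the subpixel pattern. The same holds for an unknown threshold.

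**Rainfall.** The transformation may vanish below a threshold and increase arbitrarily above it, subject to (C1). Coarse rainfall totals then determine the point probability of rain, the distribution of point intensities, and their spatial dependence.

## 4 Conclusions and Discussion

Within $\mathcal M$, coarse output determines subgrid variability exactly when the field is not Gaussian. For a Gaussian field, restrictions such as those of Ma et al. (2019) are unavoidable. For every other transformation, a parametric assumption about short lags can in principle be checked against the coarse data.

These results concern identification and consistency, and we give no rate. The proof uses weak correlations at long range and, under (E), analytic continuation, so we expect slow convergence. The tuning sequences in Proposition 2 are not explicit, and Algorithm 1 is not meant to compete with Gaussian methods in cost.

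Continuity of $\rho$ cannot be dropped, since a nugget averages out. Our proof does not cover $d=1$, negative correlations, nonstationary fields, or tails outside (C3), such as compactly supported ones. These cases, and the optimal rate of estimation, remain open.

## Appendix A: Two Lemmas on Moments

Write $X=\varphi_1G$, which has covariance $q$, and $Y=\chi(X)$. Then

$$E\chi(X(0)+t)=\sum_{k\ge0}a_kt^k/k!,\qquad |a_k|\le\|Y(0)\|_2\sqrt{k!}\,q(0)^{-k/2}.\tag{A.1}$$

Because $\rho$ has a spectral density, $0\le q(h)<q(0)$ for $h\ne0$. The constants $c$ and $C$ may change from line to line.

Let $V$ be compact, and let $f$ be $C^m$ near $V$. By (C2), the reproducing kernel norm of $X$ is dominated by the Sobolev norm $H^m$. Hence there is a unique $\xi_f$ in the closed linear span of $\{X(y):y\in V\}$ with $E\{\xi_fX(y)\}=f(y)$ on $V$. Moreover,

$$\|f\|_V:=\|\xi_f\|_2\le C\|f^*\|_{H^m}\tag{A.2}$$

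for every compactly supported $C^m$ function $f^*$ equal to $f$ on $V$.

We use standard facts on Wick products (Janson, 1997, Chapters 3, 4 and 14). For a square-integrable function $F$ of $X|_V$, define

$$D_F(f_1,\dots,f_k)=E\big(F\,{:}\xi_{f_1}\cdots\xi_{f_k}{:}\big),\qquad |D_F(f_1,\dots,f_k)|\le\sqrt{k!}\,\|F\|_2\prod_i\|f_i\|_V.\tag{A.3}$$

By the Cameron–Martin formula, $D_F$ is the derivative $\partial_{t_1}\cdots\partial_{t_k}$ at zero of $E(F)$ when $X$ is replaced by $X+\sum t_if_i$. In particular, it is unchanged if $V$ is enlarged. In each argument it is a distribution supported in $V$.

**Lemma 1.** *Fix $V$, $F$ and $r$. Let $x_0=0,x_1,\dots,x_r$ be sufficiently far apart, and put $f_i=q(x_i-\cdot)$. Then*

$$E\Big\{F\prod_{i=1}^rY(x_i)\Big\}=\sum\frac{D_F(f_1^{\otimes k_{01}},\dots,f_r^{\otimes k_{0r}})}{\prod_{0\le i<j}k_{ij}!}\prod_{i=1}^ra_{\deg i}\prod_{1\le i<j}q(x_i-x_j)^{k_{ij}}.$$

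*The sum is over loopless multigraphs on $\{0,\dots,r\}$ with edge multiplicities $k_{ij}$. Each term is at most $C\prod_{0\le i<j}\{Cq(x_i-x_j)\}^{k_{ij}}$ in absolute value. The joint cumulant is the same sum over connected graphs. All of this also holds with $F$ and the vertex $0$ omitted.*

*Proof.* First replace $Y(x_i)$ by $\exp\{t_iX(x_i)-t_i^2q(0)/2\}$, whose coefficients in (A.1) are $t_i^k$. The product of these variables is

$$\exp\Big\{\sum_{1\le i<j}t_it_jq(x_i-x_j)\Big\}\ {:}\exp\Big\{\sum_it_iX(x_i)\Big\}{:}\,.$$

Conditioning on $X|_V$ replaces $X(x_i)$ in the Wick exponential by its projection $\xi_{f_i}$. Comparing powers of the $t_i$ proves the formula when $\chi$ is replaced by an arbitrary polynomial at each point.

By (A.2) and (C3), $\|f_i\|_V\le Cq(x_i)$. At each vertex, $(\deg i)!\le r^{\deg i}\prod_{j\ne i}k_{ij}!$. Thus, in (A.1) and (A.3), each end of an edge contributes $\sqrt{k_{ij}!}$, and these factors cancel the denominator. This gives the stated bound, with a prefactor proportional to the product of the $L^2$ norms of the transformations.

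The series is therefore dominated by a convergent geometric series. Polynomials are dense in Gaussian $L^{2r}$, so the formula extends to $\chi$. Finally, each term factors over the components of its graph, which gives the statement about cumulants. ∎

Let $\Phi$ be the decaying fundamental solution of $1-\nabla^2$, and let $\Phi_0$ be the radial fundamental solution of $-\nabla^2$. Both are analytic away from zero. The Bessel series for $\Phi$ gives, for $|\alpha|\ge1$,

$$|\partial^\alpha\Phi(x)|\le C_\alpha|x|^{2-d-|\alpha|},\qquad \delta^{d+|\alpha|-2}(\partial^\alpha\Phi)(\delta w)\to\partial^\alpha\Phi_0(w)\quad(\delta\to0),\tag{A.4}$$

where the convergence is locally uniform in $w\ne0$.

**Lemma 2.** *Let $h\ne0$, and let $U$ be the union of the cells meeting the segment $[0,h]$. Let $\Omega$ be the unbounded component of $\mathbb R^d\setminus U$, and let $F=(\int_UY)^2$. Fix an integer $k\ge m+d+3$. There are sequences of functions $f$ and $g$, depending only on the grid, $h$ and $k$, such that*

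$$D_F(f,f,g,g)\to2\,b''(q(h)).$$

*Each of these functions is a multiple of $\partial_1^k\Phi(\cdot-z)$ for some $z\in\Omega$.*

*Proof.* *Step 1: two boundary points at lag $h$.* The set $K=\mathbb R^d\setminus\Omega$ is compact and connected. If two closed connected sets cover $\mathbb R^d$, their intersection is connected (unicoherence). Hence $\partial K=K\cap\overline\Omega$ is connected.

Suppose that $\partial K$ misses $\partial K+h$. A minimizer of $h\cdot x$ over $K$ lies in $\partial K$ but not in $K+h$. By connectedness, $\partial K$ then misses $K+h$. Similarly $\partial K+h$ misses $K$. So the compact set $K\cap(K+h)$, which contains $h$, has empty boundary. This is impossible. There are therefore $p,p'\in\partial\Omega$ with $p-p'=h$.

*Step 2: concentration.* Choose $z\to p$ and $z'\to p'$ in $\Omega$, at a common distance $\delta\to0$ from $U$. Equal distances can be arranged by moving a point toward its nearest point of $U$. Put

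$$f=\delta^{k+d/2-2}\,\partial_1^k\Phi(\cdot-z),$$

and define $g$ likewise with $z'$. Let $B$ and $B'$ be the parts of $U$ at distance less than $|h|/3$ from $p$ and $p'$. Apply (A.4) and (A.2), cutting $f$ off within distance $\delta$ of $z$ for the second bound below and within a fixed small distance for the third. This gives

$$\sup_U|f|\le C\delta^{-d/2},\qquad\|f\|_U\le C\delta^{-m-d/2},\qquad\sup_{U\setminus B}|f|+\|f\|_{U\setminus B}\le C\delta^{k+d/2-2}.\tag{A.5}$$

Also $c\le\int_Uf^2\le C$. The upper bound follows by integrating (A.4) over $|y-z|\ge\delta$. For the lower bound, convexity of the cells shows that $U\cap\{|y-z|\le2\delta\}$ contains a ball of radius $c\delta$. By (A.4), $\delta^{d/2}f(z+\delta w)\to\partial_1^k\Phi_0(w)$. This limit is analytic and not identically zero, so its $L^2$ norm is bounded below over balls of radius $c$ in $\{1\le|w|\le2\}$.

The same bounds hold for $g$, with $B'$ in place of $B$. By (A.4), the measures $f^2dy$ and $g^2dy$ on $U$ concentrate at $p$ and $p'$.

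*Step 3: the limit.* Split $F=\iint Y(y)Y(y')\,dy\,dy'$ as $F_0+F_1+F_2$. Here $F_0$ is the integral over $(B\times B')\cup(B'\times B)$, and $F_1$ is the integral over $(U\setminus B)^2$. The remaining region lies in $(U\setminus B')^2$. By (A.3) and (A.5),

$$|D_{F_1}(f,f,g,g)|\le C\|f\|_{U\setminus B}^2\|g\|_U^2\le C\delta^{2(k-m-2)}\to0,$$

and likewise for $F_2$.

Write $(f_1,\dots,f_4)=(f,f,g,g)$ and $\Gamma_{ij}(t)=\sum_{l\ge0}a_{l+i}a_{l+j}t^l/l!$. By (A.1) these series converge for $|t|<q(0)$. Differentiating Mehler's formula for the shifted field gives

$$D_{F_0}(f,f,g,g)=2\sum_{I\subset\{1,2,3,4\}}\int_B\int_{B'}\Gamma_{|I|,4-|I|}(q(y-y'))\prod_{i\in I}f_i(y)\prod_{i\notin I}f_i(y')\,dy'\,dy.$$

The kernels are bounded and continuous, because $B$ and $B'$ are separated. Every term except $I=\{1,2\}$ contains $g(y)$ or $f(y')$, and is $O(\delta^{k-d-2})$ by (A.5). Since $\Gamma_{22}=b''$, the remaining term is

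$$2b''(q(h))\int_Uf^2\int_Ug^2+o(1).$$

Normalizing $f$ and $g$ in $L^2(U)$ completes the proof. ∎

## Appendix B: Technical Proofs

### Proof of Proposition 1

**Parts 1 and 2.** Tildes refer to $\tilde\theta$, and $Z(x)$ denotes the average over a cell containing $x$. A monotone function that is not affine is not a polynomial of degree at most two. Thus $a_k\ne0$ for some $k\ge3$, and $b''$ is strictly increasing on the nonnegative part of its interval of convergence.

The covariance of $Z_0$ and $Z(x)$ is an average of $b(q)$ over lags within a bounded distance of $x$, and $b(t)\sim t$ at zero. Under (E), its logarithm and $\log q(x)$ are both $-N(x)+o(|x|)$. Under (P), it is asymptotic to $q(x)$. The two models therefore have the same type of tail. After a linear change of coordinates, which preserves our assumptions, there are two cases:

- under (E), $N(x)=\tilde N(x)=|x|$;
- under (P), $q$ and $\tilde q$ are both asymptotic to $q_\infty(x)=c|x|^{-s}$.

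For $h\ne0$, take $U$, $\Omega$ and $F$ from Lemma 2, with $k$ large enough for both models. Note that $F$ is a quadratic polynomial in $Z$. Let $T=D_F-\tilde D_{\tilde F}$.

#### Exponential tails

Let $x_i=Rv_i+O(1)$ with distinct $v_i$ and $R\to\infty$. Define the length of a graph to be $\sum k_{ij}|v_i-v_j|$. For any $\epsilon>0$, eventually

$$Cq(x_i-x_j)\le\tfrac12e^{-(1-\epsilon)R|v_i-v_j|}.$$

Hence, in Lemma 1,

$$\text{the graphs of length at least }\lambda\text{ contribute at most }e^{-\lambda R+o(R)}\text{ in total.}\tag{B.1}$$

*Step 1: distant cells reveal $D_F$ on exponentials.* Let $v_0=0$. Take unit vectors $v_1,\dots,v_4$ in small spherical caps around $\pm e_1$ and $\pm e_2$, so that their mutual distances exceed one. Among connected graphs on $\{0,\dots,4\}$, the star centered at $0$ has length $4$. Every other one has length at least $4+c$, for some $c>0$.

Put $c_i=\operatorname{cov}\{Z_0,Z(Rv_i)\}=e^{-R+o(R)}$. By (E), the average of $q(x-y)/c_i$ over $x$ in the cell containing $Rv_i$ converges to $e^{v_i\cdot y}/\mu_i$, where $\mu_i=|\Delta|^{-1}\int_\Delta e^{v_i\cdot y}dy$. The convergence holds in $C^m$ on bounded sets. Lemma 1 and (B.1) give

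$$\lim_{R\to\infty}\frac{\operatorname{cum}\{F,Z(Rv_1),\dots,Z(Rv_4)\}}{c_1c_2c_3c_4}=\frac{D_F(e^{v_1\cdot y},\dots,e^{v_4\cdot y})}{\mu_1\mu_2\mu_3\mu_4}.$$

The left side involves only moments of $Z$ of order at most six. Thus $T(e^{v_1\cdot y},\dots,e^{v_4\cdot y})=0$.

*Step 2: from exponentials to singular solutions.* Let $\nu$ be a distribution supported in $U$ that annihilates $e^{v\cdot y}$ for all $v$ in a spherical cap. By analyticity it does so for all unit $v$.

Integrate against a spherical harmonic $S_l$ of degree $l$. By the Funk–Hecke formula, $\nu$ annihilates $|y|^{1-d/2}I_{l+d/2-1}(|y|)S_l(y/|y|)$, where $I$ is the modified Bessel function. Every solution of $\nabla^2u=u$ in a ball centered at zero is a series of these functions, convergent with all derivatives in smaller balls. Hence $\nu\{\Phi(\cdot-z)\}=0$ for large $z$.

This expression is analytic in $z$ on the connected set $\Omega$, so it and its derivatives vanish throughout $\Omega$. Apply this to the four arguments of $T$ in turn. We obtain $T(f,f,g,g)=0$ for the functions of Lemma 2, and therefore

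$$b''(q(h))=\tilde b''(\tilde q(h))\qquad\text{for all }h\ne0.\tag{B.2}$$

*Step 3: the covariance function.* Since $b(0)=0$ and $b'(0)=1$, the function $\beta=b''\circ b^{-1}$ is analytic near zero. It is strictly increasing to the right of zero. Define $\tilde\beta$ similarly. Let $C_Y=b(q)$ and $\tilde C_Y=\tilde b(\tilde q)$, both of which are small and positive at long lags. There, (B.2) says that

$$\beta(C_Y)-\beta(\tilde C_Y)=(\tilde\beta-\beta)(\tilde C_Y).$$

If $\tilde\beta-\beta$ were not identically zero near zero, it would have a constant nonzero sign on some interval $(0,\epsilon)$. Then $C_Y-\tilde C_Y$ would have that sign at all long lags, contradicting equality of the cell covariances.

So $b$ and $\tilde b$ solve the same problem $u''=\beta(u)$, $u(0)=0$, $u'(0)=1$, and they are the same power series. By (B.2) and strict monotonicity, $q=\tilde q$ away from zero, and hence everywhere by continuity. This proves part 2. It also gives $\varphi_1=\tilde\varphi_1$.

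*Step 4: the transformation.* Fix $r\ge2$. Choose $v_1,\dots,v_{r+1}$ whose pairwise distances are linearly independent over $\mathbb Q$. Almost every configuration qualifies. Indeed, a nontrivial rational combination of the distances is analytic on the connected space of distinct configurations. It is not identically zero, since it is not differentiable where a pair with nonzero coefficient collides.

Subtract the two expansions of $\operatorname{cum}\{Z(Rv_1),\dots,Z(Rv_{r+1})\}$. Because $q=\tilde q$, a connected graph of length $\lambda$ contributes the coefficient $\prod a_{\deg i}-\prod\tilde a_{\deg i}$ times a positive quantity $e^{-\lambda R+o(R)}$. Distinct graphs have distinct lengths, and only finitely many lengths lie below any bound.

If some coefficient were nonzero, the shortest such graph would dominate the sum by (B.1), and the two cumulants would differ. All coefficients therefore vanish. That of a star is $a_r-\tilde a_r$. The means also agree, so $\varphi$ and $\tilde\varphi$ have the same Hermite coefficients.

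#### Power-law tails

With $x_i=Rv_i+O(1)$, the graphs with at least $e$ edges now contribute $O(R^{-es})$ in Lemma 1.

*Step 1: the coefficients.* We have $a_0=\tilde a_0$ and $a_1=\tilde a_1$. Suppose that $a_j=\tilde a_j$ for $j<r$. The cumulant of $r+1$ distant cells, multiplied by $R^{rs}$, converges to

$$\sum_{\text{trees}}\ \prod_ia_{\deg i}\prod_{\text{edges }ij}q_\infty(v_i-v_j).$$

Only stars have a vertex of degree $r$. The difference between the two limits is thus a positive multiple of $a_r-\tilde a_r$. By induction all coefficients agree, and $b=\tilde b$.

*Step 2: the tails agree to all orders.* Say that $u$ has order $t$ if $\partial^\alpha u=O(|x|^{-t-|\alpha|})$ at infinity for all $\alpha$. The function $u=b(q)-b(\tilde q)$ has order $s$, and $\int_{\Delta_n}\int_{\Delta_0}u(x-y)\,dy\,dx=0$ for every $n$.

If $u$ has order $t$, these identities and the mean value theorem give $u=O(|x|^{-t-1})$. Rescale the ball with center $x$ and radius $|x|/2$ to unit size, and apply the interpolation inequality $\|u\|_{C^j}^2\le C\|u\|_{C^0}\|u\|_{C^{2j}}$. This shows that $u$ has order $t+1/2$. Hence $u$ has every order, and so does

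$$q-\tilde q=u\Big/\int_0^1b'\{\tilde q+t(q-\tilde q)\}\,dt.$$

*Step 3: $T$ vanishes on polynomials.* Suppose that $T(y^{\alpha_1},\dots,y^{\alpha_r})\ne0$ for some $r\ge1$ and some monomials. Take the total degree $\kappa=\sum|\alpha_i|$ as small as possible, and then take $r$ as small as possible for that degree.

Subtract the two expansions of $\operatorname{cum}\{F,Z(Rv_1),\dots,Z(Rv_r)\}$, with the $v_i$ distinct and nonzero. Graphs with more than $r+\kappa/s$ edges contribute $o(R^{-rs-\kappa})$. In the finitely many others, Step 2 lets us replace $\tilde q$ by $q$ with the same accuracy. What remains is the expansion of Lemma 1 with $T$ in place of $D_F$.

Expand each $q(x_i-y)$ in powers of $y$ up to degree $\kappa$. The coefficient of $y^\alpha$ is $O(R^{-s-|\alpha|})$. The remainder and each of its derivatives are $O(R^{-s-\kappa-1})$ on bounded sets. By minimality of $\kappa$, a graph with $e$ edges contributes $O(R^{-es-\kappa})$. By minimality of $r$, it contributes $O(R^{-es-\kappa-1})$ if fewer than $r$ edges meet the vertex $0$.

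A connected graph has $e\ge r$. After multiplication by $R^{rs+\kappa}$, therefore, only the star centered at $0$ survives, and

$$\sum_{|\alpha_1|+\dots+|\alpha_r|=\kappa}T(y^{\alpha_1},\dots,y^{\alpha_r})\prod_{i=1}^r\frac{\partial^{\alpha_i}q_\infty(v_i)}{\alpha_i!}=0.\tag{B.3}$$

By continuity this holds for all nonzero $v_i$.

The functions $\partial^\alpha|x|^{-s}$ are linearly independent. To see this, it suffices by homogeneity to consider $P(\partial)|x|^{-s}$ for a homogeneous polynomial $P$. Write $P(x)=\sum_j|x|^{2j}P_j(x)$, where $P_j$ is harmonic of degree $l_j=\deg P-2j$. We have

$$\nabla^2|x|^{-t}=t(t+2-d)|x|^{-t-2},\qquad P_j(\partial)|x|^{-t}=P_j(x)|x|^{-t-2l_j}\prod_{i=0}^{l_j-1}(-t-2i).$$

Since $d-s\notin\{2,4,\dots\}$, the restriction of $P(\partial)|x|^{-s}$ to the unit sphere is $\sum c_jP_j$ with every $c_j\ne0$. It vanishes only if $P=0$.

All coefficients in (B.3) thus vanish, which is a contradiction.

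*Step 4: conclusion.* By density of polynomials, $T$ vanishes on all functions smooth near $U$. Lemma 2 gives (B.2). Since $b=\tilde b$, strict monotonicity gives $q=\tilde q$. Hence $\rho=\tilde\rho$ and $\varphi_1=\tilde\varphi_1$, and Step 1 gives $\varphi=\tilde\varphi$.

**Part 3.** The proof used only means, cumulants of distinct cells, and cumulants of $F$ with distinct cells outside $U$. Independent centered errors do not change the first two.

In the third, the errors outside $U$ drop out by independence. Those inside $U$ replace $F$ by $F+2\eta\int_UY+\eta^2$, where $\eta$ is centered and independent of $G$. Neither added term contributes to the cumulant.

For counts, the joint factorial moments equal the joint moments of $|\Delta|Z$.

**Part 4.** Let $C_Y$ be the covariance function of $Y$. Take a small ball around zero on whose closure $C_Y>0$, and let $\mathcal D$ be the space of even smooth functions supported in it. The linear map

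$$\mathcal Lu=\Big(\int_{\Delta_n}\int_{\Delta_0}u(x-y)\,dy\,dx\Big)_{n\in\Lambda},\qquad u\in\mathcal D,$$

has finite-dimensional range. Let $\mathcal R$ be a linear right inverse on that range.

Choose a nonnegative, positive definite $u\in\mathcal D$ with $u(0)$ as large as desired, and put $u_\epsilon=u(\cdot/\epsilon)$. As $\epsilon\to0$, the function $w_\epsilon=\mathcal R\mathcal Lu_\epsilon$ tends to zero in a finite-dimensional subspace of $\mathcal D$. For small $\epsilon$,

$$\tilde C_Y=C_Y+u_\epsilon-w_\epsilon$$

is therefore nonnegative, and by (C2) its spectral density is at least half that of $C_Y$. It equals $C_Y$ outside the ball and gives the same cell covariances. Also $\tilde C_Y(0)\to C_Y(0)+u(0)$. The Gaussian field with this covariance and the mean of $Y$ has the required properties. ∎

### Proof of Proposition 2

**Part 1.** This is immediate from Steps 1 and 4 of Algorithm 1.

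**Part 2.** If models converge, the finite-dimensional distributions of $Y$ converge, and its covariance function converges locally uniformly. Approximation by Riemann sums then shows that the distribution of finitely many BAU averages is weakly continuous in $\theta$. By Proposition 1, $\theta\mapsto P_\theta$ is injective. Its inverse is therefore uniformly continuous on the image of each $\mathcal M_j$.

Fix $i$. Let $e_l(\theta)$ be the mean absolute difference between $P_\theta g_i$ and the average of $g_i$ over a box of $l^d$ shifts of $Z$. This function is continuous, and $e_{2l}\le e_l$. Since $\rho$ vanishes at infinity, $Z$ is ergodic and $e_l\to0$. By Dini's theorem the convergence along powers of two is uniform on $\mathcal M_j$. Tiling $\Lambda_L$ by such boxes and summing over $i$ gives

$$\sup_{\theta\in\mathcal M_j}E_\theta\|P_L-P_\theta\|_*\to0.$$

By a diagonal argument, choose $\tau_L\to0$ so that each of these suprema is $o(\tau_L)$. If $\theta\in\mathcal M_j$, then with probability tending to one,

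$$\hat\theta\in\mathcal M_j\quad\text{and}\quad\|P_{\hat\theta}-P_\theta\|_*\le2\tau_L.\tag{B.4}$$

Consistency follows.

**Part 3.** Fix $\ell$. If Step 3 of the algorithm uses a model $\theta'$ and $Z^+=z$, the accepted vector has distribution

$$\Pi_{\theta',z}(d\mathbf y)\propto\exp(-\ell^2|z-\mathbf A\mathbf y|^2/2)\,\Pr\nolimits_{\theta'}(\mathbf Y_S\in d\mathbf y).$$

This is weakly continuous in $(\theta',z)$, and $Z^+$ is uniformly tight over $\mathcal M_\ell$. Let $d_{BL}$ be the bounded Lipschitz distance. Then, as $L\to\infty$,

$$\sup_{\theta\in\mathcal M_\ell}E_\theta\sup\big\{d_{BL}(\Pi_{\theta',Z^+},\Pi_{\theta,Z^+}):\theta'\in\mathcal M_\ell,\ \|P_{\theta'}-P_\theta\|_*\le2\tau_L\big\}\to0.$$

Choose $\ell_L\to\infty$ so slowly that this remains true with $\ell=\ell_L$, and that $\ell_L=o(L)$. The correction in Step 4 is Lipschitz uniformly in $\ell$. By (B.4), it therefore suffices to analyze the algorithm with the true $\theta$.

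In that case $(\mathbf Y^*,Z^+)$ has the distribution of $(\mathbf Y_S,Z^+)$. The correction in each cell thus has $L^2$ norm at most $2/\ell$ and can be ignored. Put $\Psi(Z)=E\{f(\mathbf Y_{n+J})\mid Z\}$. When $n+J\subset S$,

$$E\{f(\mathbf Y^*_{n+J})\mid Z,Z^+\}=E\{f(\mathbf Y_{n+J})\mid Z^+\}=E\{\Psi(Z)\mid Z^+\}.$$

Approximate $\Psi$ within $\epsilon$ in $L^2$ by a Lipschitz function $\Psi_0$ of finitely many cells. By stationarity, translates of one function serve for all $n$. For all but a vanishing fraction of $n$, these cells and $n+J$ lie in a single box $S$. Conditional expectation is the best $L^2$ predictor, so

$$\big\|\Psi(Z)-E\{\Psi(Z)\mid Z^+\}\big\|_2\le\|\Psi(Z)-\Psi_0(Z^+)\|_2\le\epsilon+C_\epsilon/\ell.$$

Conditioning on $Z$ and applying Jensen's inequality proves part 3.

Finally, take two Gaussian models with different point variances from Proposition 1(4). Their BAU variances differ when the BAUs are small enough, but any procedure has the same output distribution under both. Taking expectations in property 3 would force their BAU distributions to agree, a contradiction. ∎

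## References

Alessandrini, G. (1990). Singular solutions of elliptic equations and the determination of conductivity by boundary measurements. *Journal of Differential Equations*, 84, 252–272.

Allcroft, D. J. and Glasbey, C. A. (2003). A latent Gaussian Markov random-field model for spatiotemporal rainfall disaggregation. *Journal of the Royal Statistical Society C*, 52, 487–498.

Bendory, T., Jaffe, A., Leeb, W., Sharon, N. and Singer, A. (2022). Super-resolution multi-reference alignment. *Information and Inference*, 11, 533–555.

Chilès, J.-P. and Delfiner, P. (2012). *Geostatistics: Modeling Spatial Uncertainty*, 2nd ed. Wiley.

Fearnhead, P. and Prangle, D. (2012). Constructing summary statistics for approximate Bayesian computation. *Journal of the Royal Statistical Society B*, 74, 419–474.

Gong, M., Zhang, K., Schölkopf, B., Glymour, C. and Tao, D. (2017). Causal discovery from temporally aggregated time series. *Uncertainty in Artificial Intelligence*.

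Goovaerts, P. (2008). Kriging and semivariogram deconvolution in the presence of irregular geographical units. *Mathematical Geosciences*, 40, 101–128.

Gotway, C. A. and Young, L. J. (2002). Combining incompatible spatial data. *Journal of the American Statistical Association*, 97, 632–648.

Gustafsson, M. G. L. (2005). Nonlinear structured-illumination microscopy. *Proceedings of the National Academy of Sciences*, 102, 13081–13086.

Isakov, V. (1988). On uniqueness of recovery of a discontinuous conductivity coefficient. *Communications on Pure and Applied Mathematics*, 41, 865–877.

Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

Journel, A. G. and Huijbregts, C. J. (1978). *Mining Geostatistics*. Academic Press.

Kurylev, Y., Lassas, M. and Uhlmann, G. (2018). Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations. *Inventiones Mathematicae*, 212, 781–857.

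Kyriakidis, P. C. (2004). A geostatistical framework for area-to-point spatial interpolation. *Geographical Analysis*, 36, 259–289.

Lehmann, H., Symanzik, K. and Zimmermann, W. (1955). Zur Formulierung quantisierter Feldtheorien. *Il Nuovo Cimento*, 1, 205–225.

Li, Y., Brown, P., Gesink, D. C. and Rue, H. (2012). Log Gaussian Cox processes and spatially aggregated disease incidence data. *Statistical Methods in Medical Research*, 21, 479–507.

Ma, P., Kang, E. L., Braverman, A. J. and Nguyen, H. M. (2019). Spatial statistical downscaling for constructing high-resolution nature runs in global observing system simulation experiments. *Technometrics*, 61, 322–340. arXiv:1711.00484.

Ripstein, N., Brown, P. and Stafford, J. (2026). Spatio-temporal disaggregation with changing areal boundaries. arXiv:2606.25074.

Slepian, D. (1972). On the symmetrized Kronecker power of a matrix and extensions of Mehler's formula for Hermite polynomials. *SIAM Journal on Mathematical Analysis*, 3, 606–616.

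Tank, A., Fox, E. B. and Shojaie, A. (2019). Identifiability and estimation of structural vector autoregressive models for subsampled and mixed-frequency time series. *Biometrika*, 106, 433–452.

Truong, P. N., Heuvelink, G. B. M. and Pebesma, E. (2014). Bayesian area-to-point kriging using expert knowledge as informative priors. *International Journal of Applied Earth Observation and Geoinformation*, 30, 128–138.
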